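\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\Oo{{\mathcal O}}
\newcommand\db{\overline\partial}
\newcommand\eb{\overline e}
\newcommand\Td{\operatorname{Td}}
\newcommand\Pic{\operatorname{Pic}}

\begin{document}
\title[SKT manifolds and generalized K\"ahler tori]{Exact positive currents on SKT manifolds and generalized K\"ahler tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in every dimension, that a compact SKT manifold carrying a non-zero exact positive $(1,1)$-current has zero Todd genus and admits no map of non-zero degree to a torus. As a consequence, a generalized K\"ahler structure on a torus which is of symplectic type at one point is untwisted, and its two complex structures are those of complex tori. No invariance is assumed.
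\end{abstract}
\maketitle

\section{Introduction}

A generalized K\"ahler structure on a manifold $M$ can be described \cite{Gu} by two complex structures $J_\pm$ and a metric $g$, Hermitian for both, whose fundamental forms satisfy
$$
d^c_+F_+=-d^c_-F_-=H,\qquad dH=0.
$$
It is {\em twisted} if $[H]\neq0$ in $H^3(M,\R)$. Both Hermitian structures are {\em strong K\"ahler with torsion} (SKT), that is, $\partial_\pm\db_\pm F_\pm=0$.

Little is known about the topology of the manifolds which carry these structures. In dimension four the classification of complex surfaces is available (see \cite{AG}). In higher dimension, Cavalcanti \cite{Ca1} excluded invariant generalized K\"ahler structures on non-toral nilmanifolds, while Fino and Tomassini \cite{FT} found a twisted one on a $6$-dimensional solvmanifold. Further examples are in \cite{FP,BF}. Invariance is a serious assumption, since even tori have non-K\"ahler complex structures \cite{Bl,So}. Those which are orthogonal for a flat metric admit no SKT metric, by recent work of Wang, Yau and Zheng \cite{WYZ}.

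The first structure equation of the solvmanifold of \cite{FT} is $de^1=e^1\wedge e^2$. It exhibits an exact semipositive $(1,1)$-form, and so rules out K\"ahler metrics. The same obstruction is present on Hopf, Inoue and Kodaira surfaces and on the Calabi--Eckmann manifold $S^3\times S^3$. By Lamari \cite{La}, a compact complex surface is non-K\"ahler exactly when it carries a non-zero exact positive $(1,1)$-current. In any dimension, the absence of such currents is equivalent to the existence of a {\em strongly Gauduchon} metric \cite{Po}.

Our main result is that on an SKT manifold such a current restricts the topology.

\begin{theorem}\label{main}
Let $M$ be a compact connected SKT manifold of complex dimension $n$ which carries a non-zero $d$-exact positive $(1,1)$-current. Then
$$
\int_M\Td(M)\wedge\xi=0
$$
for every $\xi$ in the unital subalgebra $\mathcal R\subset H^*(M,\R)$ generated by $H^1(M,\R)$ and by the first Chern classes of semipositive holomorphic line bundles.
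\end{theorem}

Here a line bundle is semipositive if it has a smooth Hermitian metric with semipositive curvature.

\begin{cor}\label{sG}
A compact connected SKT manifold $M$ is strongly Gauduchon, and in particular has no non-zero effective divisor which is trivial in real homology, in each of the following cases:
\begin{enumerate}
\item[(i)] $\chi(M,\Oo)\neq0$;
\item[(ii)] there is a continuous map $M\to\T^{2n}$ of non-zero degree;
\item[(iii)] there is a holomorphic map of $M$ onto a projective variety whose general fibre $Y$ has $\chi(Y,\Oo)\neq0$.
\end{enumerate}
\end{cor}

For $n=2$, cases (i) and (ii) say that a non-K\"ahler surface has zero Todd genus and does not dominate $\T^4$, which is classical. For larger $n$, an SKT manifold is now known to be K\"ahler if it also has a balanced metric \cite{CZ,CM} or a taming symplectic form \cite{Z}. These criteria assume a second special structure, whereas (i) and (ii) only involve a Chern number and the cohomology ring.

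In Section 5 we apply Theorem \ref{main} to generalized K\"ahler geometry. We say that $(J_\pm,g)$ is {\em of symplectic type at a point} if one of the endomorphisms $J_+\pm J_-$ is invertible there.

\begin{theorem}\label{tori}
Let $M$ be a closed manifold homotopy equivalent to $\T^{2n}$, and let $(J_\pm,g)$ be a generalized K\"ahler structure on $M$ which is of symplectic type at one point. Then it is of symplectic type everywhere and untwisted, and $(M,J_+)$ and $(M,J_-)$ are complex tori.
\end{theorem}

In the last section we show that a non-K\"ahler SKT threefold with trivial canonical bundle has a non-zero holomorphic vector field. The result of \cite{Z} is needed only there and in the last step of Theorems \ref{tori} and \ref{GK}.

Two natural problems are not settled here. We do not prove that the manifolds in Corollary \ref{sG} are K\"ahler; in general an SKT manifold can be strongly Gauduchon without being K\"ahler \cite{COUV}. Nor do we remove the invariance from Cavalcanti's theorem: Theorem \ref{tori} covers neither non-toral nilmanifolds nor structures which are nowhere of symplectic type.

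The proof of Theorem \ref{main} goes as follows. An exact positive current $T$ gives a family of topologically trivial line bundles with curvature $tT$. If one of the integrals in the theorem is non-zero, the index theorem produces a harmonic spinor for every $t$. A Bochner formula, which holds because the metric is SKT, turns these spinors into twisted holomorphic forms. However, the line bundles for which twisted holomorphic forms exist have only countably many degrees.

Several ideas are borrowed. For flat coefficients the Bochner formula is part of Cavalcanti's Hodge theory of SKT manifolds \cite{Ca2}, which is related to Bismut's formula \cite{Bi}. The passage to singular metrics is modelled on the hard Lefschetz theorem of Demailly, Peternell and Schneider \cite{DPS}. Twisting by the torus of flat line bundles goes back to Lusztig \cite{Lu}. Lemma \ref{countable} is a variant of the compactness of the components of the space of divisors \cite{Fu}.

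\section{Preliminaries}

Let $M$ be a compact connected complex manifold of dimension $n\geq2$ (for $n=1$ all the statements are trivial). Let $\omega$ be the fundamental form of a Hermitian metric and $dV=\omega^n/n!$. In a local unitary coframe of $(1,0)$-forms we write $\omega=i\sum_je^j\wedge\eb^j$, and we declare the monomials in the $e^j,\eb^k$ orthonormal. The adjoint of $e^j\wedge$ is denoted by $\iota_j$.

By \cite{Ga} there is a strictly positive $(n-1,n-1)$-form $\gamma$ with $\partial\db\gamma=0$, which we fix. For a $\db$-closed $(0,1)$-form $b$, let $L_b$ be the trivial line bundle with holomorphic structure $\db+b$. The constant metric on $L_b$ has Chern connection $d+b-\overline b$ and curvature form
$$
\theta_b=i\,(\partial b-\db\,\overline b).
$$
The Bott--Chern class $c(b)$ of $\theta_b$ and the {\em degree}
$$
\delta(b)=\int_M\theta_b\wedge\gamma
$$
depend only on $[b]\in H^1(M,\Oo)$, and are real linear. If $\alpha$ is a closed real $1$-form and $b=i\alpha^{0,1}$, then $\theta_b=0$ and $L_b$ is the flat unitary bundle with connection $d+i\alpha$. Thus $c$ and $\delta$ descend to the complex Lie group
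$$
\Pic^0(M)=H^1(M,\Oo)/H^1(M,2\pi i\Z).
$$

Let $\mathcal H$ be the space of real harmonic $1$-forms and $\mathcal H_\Z$ the lattice of those with integral periods. The flat bundles $d+i\alpha$ are parametrized by the compact torus $\widehat{\T}=\mathcal H/2\pi\mathcal H_\Z$.

We will use three known results.

\smallskip
\noindent{\bf (A)} {\em Regularization} \cite[Main Theorem 1.1]{De}. Let $T=\theta+i\partial\db\psi$ be a closed positive $(1,1)$-current, with $\theta$ smooth. There are smooth functions $\psi_k$ decreasing to $\psi$ such that
$$
\theta+i\partial\db\psi_k\geq-\mu_k\,\omega,
$$
where the $\mu_k\geq0$ are continuous, uniformly bounded, and tend to zero at every point where the Lelong number of $T$ vanishes. In particular $\mu_k\to0$ almost everywhere.

\smallskip
\noindent{\bf (B)} {\em Integrability} \cite{Sk}. For $\psi$ as above, $e^{-\varepsilon\psi}\in L^1(M)$ for some $\varepsilon>0$.

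\smallskip
\noindent{\bf (C)} {\em The index theorem for families} \cite{AS,Lu}. Let $L$ be a Hermitian holomorphic line bundle and let
$$
D_\alpha:\Omega^{\rm even,0}(L)\to\Omega^{\rm odd,0}(L),\qquad[\alpha]\in\widehat{\T},
$$
be the twists, by the flat bundles $d+i\alpha$, of an operator with the same symbol as $\partial-\partial^*$. Let $\alpha_1,\alpha_2,\dots$ be a basis of $\mathcal H_\Z$ and $y_1,y_2,\dots$ the corresponding basis of $H^1(\widehat{\T},\Z)$. In the Chern character of the index of this family, the coefficient of $y_{i_1}\cdots y_{i_{2k}}$ is
\begin{equation}\label{index}
\pm\int_M\Td(M)\wedge e^{-c_1(L)}\wedge\alpha_{i_1}\wedge\dots\wedge\alpha_{i_{2k}}.
\end{equation}
The index restricts to zero on any open subset of $\widehat{\T}$ over which the $D_\alpha$ are invertible.

\section{A Bochner formula}

From now on $\omega$ is SKT, so that $\tau=i\partial\omega$ is a closed $(2,1)$-form. Let $L$ be a Hermitian holomorphic line bundle, with Chern connection $\nabla=\partial+\db$ and curvature $\Theta$. On $L$-valued forms we set
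$$
d_\tau=\nabla+\tau\wedge,\qquad\text{so that}\qquad d_\tau^2=\Theta\wedge.
$$
For $\varphi\in\Omega^{*,0}(L)=\bigoplus_p\Omega^{p,0}(L)$ we have $d_\tau\varphi=\partial\varphi+A\varphi$, where
$$
A\varphi=\db\varphi+\tau\wedge\varphi=\sum_j\eb^j\wedge\psi_j,\qquad\psi_j\in\Lambda^{*,0}\otimes L.
$$
The operator $A$ does not depend on the metric of $L$. We define
$$
D\varphi=\partial\varphi+\sum_j\iota_j\psi_j\in\Omega^{*,0}(L).
$$
This operator reverses the parity of the degree and has the same symbol as $\partial-\partial^*$.

\begin{prop}\label{bochner}
The operator $D$ is formally skew-adjoint. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $i\Theta$ with respect to $\omega$, and $(e^j)$ diagonalizes $i\Theta$ at each point, then for every $\varphi\in\Omega^{*,0}(L)$
\begin{equation}\label{formula}
\|D\varphi\|^2=\|A\varphi\|^2+\int_M\sum_j\lambda_j\,|e^j\wedge\varphi|^2\,dV.
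\end{equation}
\end{prop}

\begin{proof}
Let $\sigma$ be multiplication by $(-1)^{k(k-1)/2}$ on $k$-forms, so that $\sigma(u\wedge v)=\sigma(v)\wedge\sigma(u)$. For $L$-valued forms $u,v$ define a function $B(u,v)$ by
$$
B(u,v)\,dV=i^n\big[\sigma(u)\wedge\overline v\wedge e^{-i\omega}\big]_{2n},
$$
where the $L$-factors are contracted with the metric. Since $-i\omega=\sum e^j\wedge\eb^j$ and $\sigma(e^I)\wedge\eb^I=\prod_{j\in I}e^j\wedge\eb^j$, the form $B$ coincides with the Hermitian product on $\Lambda^{*,0}\otimes L$. Moreover, for every complex $1$-form $\zeta$,
$$
B(\zeta\wedge u,v)=B(u,\overline\zeta\wedge v).
$$
Hence, for $\psi,\psi'\in\Lambda^{*,0}\otimes L$,
$$
\begin{array}{l}
B(\eb^j\wedge\psi,\psi')=\langle\iota_j\psi,\psi'\rangle,\qquad B(\psi,\eb^k\wedge\psi')=\langle\psi,\iota_k\psi'\rangle,\\[4pt]
B(\eb^j\wedge\psi,\eb^k\wedge\psi')=-\langle e^k\wedge\psi,e^j\wedge\psi'\rangle=\langle\iota_j\psi,\iota_k\psi'\rangle-\delta_{jk}\langle\psi,\psi'\rangle.
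\end{array}
$$
For $\varphi,\varphi'\in\Omega^{*,0}(L)$ these identities give, pointwise,
\begin{equation}\label{pointwise}
\begin{array}{l}
B(d_\tau\varphi,\varphi')=\langle D\varphi,\varphi'\rangle,\qquad B(\varphi,d_\tau\varphi')=\langle\varphi,D\varphi'\rangle,\\[4pt]
B(d_\tau\varphi,d_\tau\varphi)=|D\varphi|^2-|A\varphi|^2.
\end{array}
\end{equation}

Now let $u$ have degree $k$. Then
$$
d\big(\sigma(u)\wedge\overline v\wedge e^{-i\omega}\big)=(-1)^k\big(\sigma(\nabla u)\wedge\overline v+\sigma(u)\wedge\overline{\nabla v}-i\,\sigma(u)\wedge d\omega\wedge\overline v\big)\wedge e^{-i\omega}.
$$
We have $\sigma(\tau\wedge u)=-\sigma(u)\wedge\tau$ and $\overline\tau-\tau=-i\,d\omega$. So the expression in parentheses on the right is $\sigma(d_\tau u)\wedge\overline v+\sigma(u)\wedge\overline{d_\tau v}$. By Stokes' theorem, for all $u,v$,
\begin{equation}\label{stokes}
\int_M\big(B(d_\tau u,v)+B(u,d_\tau v)\big)\,dV=0.
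\end{equation}
Together with \eqref{pointwise}, this shows that $D$ is skew-adjoint. Taking $u=d_\tau\varphi$ and $v=\varphi$, we also get
$$
\|D\varphi\|^2-\|A\varphi\|^2=-\int_MB(\Theta\wedge\varphi,\varphi)\,dV.
$$
Finally $\Theta=\sum\lambda_j\,e^j\wedge\eb^j$ and $B(e^j\wedge\eb^j\wedge\varphi,\varphi)=-|e^j\wedge\varphi|^2$, and \eqref{formula} follows.
\end{proof}

\begin{cor}\label{flat}
Suppose that $L$ is unitary flat. Then $\ker D$ consists of the $d_\tau$-closed forms in $\Omega^{*,0}(L)$. If the cohomology $H^*(M,L)$ of the local system vanishes, then $\ker D=0$.
\end{cor}

\begin{proof}
By \eqref{formula}, $D\varphi=0$ implies $A\varphi=0$, and then $\partial\varphi=D\varphi=0$. The converse is clear.

Suppose $H^*(M,L)=0$. The component of lowest degree of a $d_\tau$-closed form is $\nabla$-closed, hence equal to $\nabla w$ for some $w$. Subtracting $d_\tau w$ raises the lowest degree. By induction every $d_\tau$-closed form is $d_\tau$-exact. So if $\varphi\in\ker D$, then $\varphi=d_\tau u$, and \eqref{stokes} gives $\|\varphi\|^2=\int B(d_\tau u,\varphi)\,dV=0$.
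\end{proof}

\section{Exact positive currents}

We start with a fact which holds on every compact complex manifold.

\begin{lemma}\label{countable}
Let $E$ be a holomorphic vector bundle on $M$. The degree $\delta$ takes only countably many values on
$$
Z(E)=\{[b]\in\Pic^0(M):H^0(M,E\otimes L_b)\neq0\}.
$$
\end{lemma}

\begin{proof}
By Grauert's semicontinuity theorem, $Z(E)$ is a closed analytic subset of $\Pic^0(M)$.

The homomorphism $c:\Pic^0(M)\to H^{1,1}_{BC}(M,\R)$ is proper. Indeed, suppose $\theta_b=i\partial\db f$ with $f$ real, and put $b'=b-\frac12\db f$. Then $\theta_{b'}=0$, so $b'-\overline{b'}=i\alpha$ with $\alpha$ real and closed, and $b'=i\alpha^{0,1}$. Thus $\ker c$ is the image of the compact torus $\widehat{\T}$. Since $c$ is induced by a linear map, it is proper.

Fix a Hermitian metric on $E$, and let $u\neq0$ be a holomorphic section of $E\otimes L_b$. There is a constant $C$, depending only on the curvature of $E$, such that
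$$
P=\theta_b+i\partial\db\log|u|^2+C\omega
$$
is a positive current. Its mass is $\int P\wedge\gamma=\delta(b)+C'$, where $C'=C\int\omega\wedge\gamma$. In particular $\delta\geq-C'$ on $Z(E)$. For every smooth $\partial\db$-closed $(n-1,n-1)$-form $\eta$ we have
$$
\Big|\int_M\theta_b\wedge\eta\Big|=\Big|\int_M(P-C\omega)\wedge\eta\Big|\leq C_\eta\,(\delta(b)+C'+1).
$$
By the duality between Bott--Chern and Aeppli cohomology, $c$ is bounded on each set $Z(E)\cap\{\delta\leq r\}$. These sets are therefore compact.

It follows that $\delta$ attains its minimum on every irreducible component of $Z(E)$. Since $\delta$ is locally the real part of a holomorphic function, it is constant on each component. There are only countably many components.
\end{proof}

The next proposition produces twisted holomorphic forms from a positive current.

\begin{prop}\label{sections}
Let $M$ be SKT and let $T=\theta_b+i\partial\db\psi$ be a positive current, where $b$ is a $\db$-closed $(0,1)$-form. Let $N$ be a semipositive line bundle such that one of the numbers \eqref{index}, with $L=N$, is non-zero. Then there is $t_0>0$ with the following property: for every $t\in(0,t_0)$ there are $\alpha\in\mathcal H$ and $p\in\{0,\dots,n\}$ such that
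$$
H^0\big(M,\Omega^p_M\otimes N\otimes L_{tb+i\alpha^{0,1}}\big)\neq0.
$$
\end{prop}

\begin{proof}
Take $\psi_k$ and $\mu_k$ as in (A). After subtracting a constant, we may assume $\psi\leq\psi_k\leq0$. By (B) there is $t_0>0$ such that $e^{-t\psi}\in L^{n+1}$ for $t<t_0$. Fix such a $t$, and fix a metric of semipositive curvature on $N$. Below, $|\cdot|$ refers to this metric and to the constant metric on the trivial bundle.

For $\alpha\in\mathcal H$ consider $N\otimes L_{tb+i\alpha^{0,1}}$ with the metric $|\cdot|^2e^{-t\psi_k}$, and let $A_\alpha$ and $D_{k,\alpha}$ be the operators of Section 3. The curvature form of this bundle is at least $-t\mu_k\omega$, and its real first Chern class is $c_1(N)$.

For fixed $k$, the $D_{k,\alpha}$ form a family over $\widehat{\T}$, whose index is non-zero by (C). As they are skew-adjoint, one of them has a non-zero kernel. So we find $\alpha_k$, in a fixed compact fundamental domain of $\widehat{\T}$, and $u_k\in\ker D_{k,\alpha_k}$ with
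\begin{equation}\label{norm}
\int_M|u_k|^2e^{-t\psi_k}\,dV=1.
\end{equation}
Since $e^{-t\psi_k}\geq1$, formula \eqref{formula} yields
\begin{equation}\label{estimate}
\int_M|A_{\alpha_k}u_k|^2\,dV\leq nt\int_M\mu_k\,|u_k|^2e^{-t\psi_k}\,dV.
\end{equation}
The right hand side is bounded, and so is the $L^2$-norm of $u_k$.

On $(*,0)$-forms the operator $\db$ has injective symbol, and $A_{\alpha_k}$ differs from it by uniformly bounded terms of order zero. Hence $(u_k)$ is bounded in $W^{1,2}$. Since $2(n+1)/n<2n/(n-1)$, we may pass to a subsequence for which $\alpha_k\to\alpha$ and $u_k\to u$, weakly in $W^{1,2}$ and strongly in $L^{2(n+1)/n}$. Then
$$
|u_k|^2\to|u|^2\quad\text{in }L^{(n+1)/n}.
$$
On the other hand, by dominated convergence,
$$
e^{-t\psi_k}\to e^{-t\psi},\qquad\mu_ke^{-t\psi_k}\to0\quad\text{in }L^{n+1}.
$$
The exponents $(n+1)/n$ and $n+1$ are conjugate. So \eqref{norm} gives $\int|u|^2e^{-t\psi}\,dV=1$, and in particular $u\neq0$. Also the right hand side of \eqref{estimate} tends to zero, so $A_\alpha u=0$.

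Let $u^{p,0}$ be the non-zero component of $u$ of lowest degree. The $(p,1)$-component of the equation $A_\alpha u=0$ says that $u^{p,0}$ is a holomorphic $p$-form with values in $N\otimes L_{tb+i\alpha^{0,1}}$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\neq0$ be exact and positive. Write $T=\theta+i\partial\db\psi$, with $\theta$ a smooth real closed $(1,1)$-form. Then $\theta$ is exact, say $\theta=da$ with $a$ smooth and real. The $(0,2)$-part of this equation gives $\db a^{0,1}=0$. For $b=-ia^{0,1}$ we have $\theta_b=\theta$, and therefore
$$
\delta(b)=\int_MT\wedge\gamma>0.
$$

Suppose that one of the numbers \eqref{index} is non-zero for some semipositive $L=N$. By Proposition \ref{sections}, for every $t\in(0,t_0)$ the set $\bigcup_pZ(\Omega^p_M\otimes N)$ contains a point of degree
$$
\delta(tb+i\alpha^{0,1})=t\,\delta(b).
$$
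These are uncountably many values, which contradicts Lemma \ref{countable}.

So all the numbers \eqref{index} vanish for every semipositive $L$, including the trivial bundle. Take $L=N_1^{m_1}\otimes\dots\otimes N_r^{m_r}$, with $N_j$ semipositive and $m_j\geq0$. Then \eqref{index} is a polynomial in the $m_j$ which vanishes identically. Its coefficients are non-zero multiples of the integrals of $\Td(M)$ against the monomials in the $c_1(N_j)$ and the $\alpha_i$ of even degree. The integrals against monomials of odd degree vanish trivially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sG}]
In each case there is $\xi\in\mathcal R$ with $\int\Td(M)\wedge\xi\neq0$. In case (i) take $\xi=1$. In case (ii) take the pull-back of the volume class of $\T^{2n}$. In case (iii) let $d$ be the dimension of the projective variety, and let $\xi$ be the pull-back of the $d$-th power of a hyperplane class. Then $\xi$ is a positive multiple of the class dual to $Y$. Since $Y$ has trivial normal bundle, the integral is a positive multiple of $\chi(Y,\Oo)$.

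By Theorem \ref{main} there is no non-zero exact positive $(1,1)$-current, and by \cite{Po} this means that $M$ is strongly Gauduchon.
\end{proof}

\section{Generalized K\"ahler tori}

Let $(J_\pm,g)$ be a generalized K\"ahler structure on a compact connected manifold $M$. Replacing $J_-$ by $-J_-$ gives another one, so it is enough to study the endomorphism $S=J_++J_-$. The following lemma is known (compare \cite{Gu}), and we include a proof.

\begin{lemma}\label{divisor}
Suppose that $S$ is invertible at some point. Then the set where it is not invertible is the support of an effective divisor $Z$ of $(M,J_+)$, possibly zero, whose class is $c_1(J_+)-c_1(J_-)$. If $Z=0$, then there is a symplectic form taming $J_+$ and $J_-$, and $H$ is exact.
\end{lemma}

\begin{proof}
The Bismut connections $\nabla^\pm$ of $(J_\pm,g)$ preserve $J_\pm$ and have opposite totally skew-symmetric torsions. Hence
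$$
\nabla^-_XY-\nabla^+_YX=[X,Y].
$$
Let $\pi$ be the projection of $T_\C M$ onto $T^{1,0}_+$ along $T^{0,1}_+$. For sections $X$ of $T^{0,1}_+$ and $Y$ of $T^{1,0}_-$ we obtain
$$
\pi(\nabla^-_XY)=\pi[X,Y]=\pi[X,\pi Y]=\db_X(\pi Y).
$$
So the determinant $s$ of $\pi:T^{1,0}_-\to T^{1,0}_+$ is annihilated by a $\db$-operator on the line bundle ${\rm Hom}(\det T^{1,0}_-,\det T^{1,0}_+)$ over $(M,J_+)$. It vanishes exactly where $T^{1,0}_-\cap T^{0,1}_+\neq0$, that is, where $S$ is not invertible.

Locally $\db s+sq=0$ for a smooth $(0,1)$-form $q$. On each holomorphic disc, $s$ is thus a holomorphic function times a nowhere vanishing one. As $s\not\equiv0$, the set $\{s\neq0\}$ is dense. On this set $\db q=0$, so the $\db$-operator is integrable and $s$ is a holomorphic section. We let $Z$ be its divisor.

Suppose $Z=0$. The bivector $Sg^{-1}$ is always Poisson \cite{LZ,Gu}, so $F=-2g(S^{-1}\cdot,\cdot)$ is a symplectic form. For $X=SY$ we have
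$$
F(X,J_\pm X)=2g(J_\pm Y,SY)=|X|^2.
$$
Thus $F$ tames $J_\pm$, and $F=F_++\beta+\overline\beta$ with $\beta$ of type $(2,0)$ for $J_+$. From $dF=0$ we get $\partial\beta=0$ and $\partial F_+=-\db\beta$. Therefore $H=i(\db-\partial)F_+=i\,d(\beta-\overline\beta)$.
\end{proof}

We use the solution of the Streets--Tian conjecture \cite{Z} in the following form: {\em a compact complex manifold with a symplectic form taming its complex structure admits a K\"ahler metric}.

\begin{theorem}\label{GK}
Let $(J_\pm,g)$ be a generalized K\"ahler structure on a compact connected manifold $M$. Assume that $J_++J_-$ is invertible at some point, that $c_1(J_+)=c_1(J_-)$ in $H^2(M,\R)$, and that $(M,J_+)$ satisfies one of the conditions of Corollary \ref{sG}. Then $J_++J_-$ is invertible everywhere, the structure is untwisted, and $J_+$ and $J_-$ admit K\"ahler metrics.
\end{theorem}

\begin{proof}
The divisor $Z$ of Lemma \ref{divisor} is trivial in real homology, so $Z=0$ by Corollary \ref{sG}. The conclusions follow from Lemma \ref{divisor} and, for the last one, from \cite{Z}.
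\end{proof}

On a torus the assumption on the Chern classes is automatic.

\begin{lemma}\label{chern}
A compact SKT manifold $M$ homotopy equivalent to $\T^{2n}$ has $c_1(M)=0$ in $H^2(M,\R)$.
\end{lemma}

\begin{proof}
A non-trivial local system of rank one on $\T^{2n}$ has no cohomology. By Corollary \ref{flat}, the operators $D_\alpha$ with $L$ trivial are invertible over $U=\widehat{\T}\setminus\{0\}$. The restriction $H^j(\widehat{\T},\R)\to H^j(U,\R)$ is injective for $j<2n$. So the numbers \eqref{index} vanish for $k<n$. For $k=n-1$ this means that $c_1(M)$ pairs to zero with all products of $2n-2$ classes of degree one. These products span $H^{2n-2}(M,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
We may assume that $J_++J_-$ is invertible at some point. Both $(J_\pm,g)$ are SKT, so $c_1(J_+)=c_1(J_-)=0$ by Lemma \ref{chern}. Condition (ii) of Corollary \ref{sG} holds, and Theorem \ref{GK} applies. Finally, a compact K\"ahler manifold with the integral cohomology ring of a torus is a complex torus, by a theorem of Catanese \cite{Cat}.
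\end{proof}

\begin{rem}
{\rm Some topological assumption is needed in Theorem \ref{GK}. The Hopf surface $S^3\times S^1$ has $b_2=0$ and carries a twisted generalized K\"ahler structure which is of symplectic type outside an elliptic curve \cite{Gu}. This curve is a homologically trivial divisor, and the Todd genus is zero, in agreement with Theorem \ref{main}.}
\end{rem}

\section{Trivial canonical bundle}

The formula of Section 3 also gives a K\"ahler criterion which does not involve currents.

\begin{prop}
Let $M$ be a compact connected SKT manifold of odd complex dimension $n$, with trivial canonical bundle. If $M$ admits no K\"ahler metric, then it has a non-zero holomorphic form of positive even degree. In particular, for $n=3$ it has a non-zero holomorphic vector field.
\end{prop}

\begin{proof}
Take $L$ trivial. The index of $D$ is $\pm\chi(M,\Oo)$, which vanishes by Serre duality since $n$ is odd. A holomorphic volume form is $d_\tau$-closed, so it is a non-zero element of $\ker D$ of odd degree. Hence $\ker D$ also contains a non-zero even element $\varphi=\varphi_0+\varphi_2+\dots$, and $d_\tau\varphi=0$ by Corollary \ref{flat}. The non-zero component of $\varphi$ of lowest degree is holomorphic.

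If this component is $\varphi_0$, we may assume $\varphi_0=1$. Then $\db\varphi_2+i\partial\omega=0$ and $\partial\varphi_2=0$. With $\beta=-i\varphi_2$, the form $\omega+\beta+\overline\beta$ is closed and tames the complex structure, so $M$ is K\"ahler by \cite{Z}. This is excluded, so the component has positive degree. For $n=3$ it is a section of $\Omega^2_M\cong T^{1,0}M$.
\end{proof}

\end{document}
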